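\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrm}[1]{\|#1\|_\infty}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{The mean-field Zero-Range process with unbounded monotone rates:\\ a short proof of cutoff by drift inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tran's theorem on the mixing time of the mean-field Zero-Range process at bounded density, when the rates increase to infinity at most linearly. Each estimate comes from applying a generator to an explicit function. The main step is a Lyapunov function for the tagged-particle coupling that contracts at a dimension-free rate on the whole state space. No concentration inequality, stopping time or stochastic calculus is needed. The same function shows that the Poincar\'e constant is bounded away from zero.
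\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model}

In Spitzer's Zero-Range process \cite{Spitzer}, $m\ge1$ particles occupy the sites $[n]=\{1,\dots,n\}$, and a site holding $k$ particles emits one of them at rate $r(k)$. Here $r(0)=0$ and $r(k)>0$ for $k\ge1$. In the mean-field model, the emitted particle lands on a uniformly chosen site. This defines a Markov chain $(X(t))_{t\ge0}$ on
\[
\Omega=\{x\in\Z_+^n:\ x_1+\dots+x_n=m\},\qquad \Z_+=\{0,1,\dots\},
\]
with generator
\[
\cL\varphi(x)=\frac1n\sum_{i,j\in[n]}r(x_i)\bigl(\varphi(x-\delta_i+\delta_j)-\varphi(x)\bigr),
\]
where $\delta_i$ stands for one particle at site $i$. The chain is irreducible, and the probability measure $\pi(x)\propto\prod_{i=1}^n\prod_{k=1}^{x_i}r(k)^{-1}$ is reversible. Writing $P_x^t$ for the law of $X(t)$ started from $x$ and $\dtv$ for the total variation distance, we set
\[
\tmix(x;\epsilon)=\min\{t\ge0:\ \dtv(P_x^t,\pi)\le\epsilon\},\qquad
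\tmix(\epsilon)=\max_{x\in\Omega}\tmix(x;\epsilon).
\]
The \emph{Poincar\'e constant} $\lambda_*$ is the smallest non-zero eigenvalue of $-\cL$. Equivalently, it is the minimum of $\cE(\varphi,\varphi)/\mathrm{Var}_\pi[\varphi]$ over non-constant $\varphi$, where $\cE(\varphi,\varphi)=-\langle\varphi,\cL\varphi\rangle_\pi$.

\paragraph{Previous works.}
Merle and Salez \cite{MS} proved cutoff for constant rates, using the spectral gap estimate of Morris \cite{Morris}. Hermon and Salez \cite{HS} treated bounded non-decreasing rates, by combining a coupling of tagged particles with the path coupling method of Bubley and Dyer \cite{BD}. Unbounded non-decreasing rates were handled by Tran \cite{Tran}, and the three results stated below are due to him. We know of no other proof of his main theorem.

The difficulty in \cite{Tran} is that a tagged particle may land on a crowded site. To control this, Tran shows by martingale concentration and stochastic calculus that an empirical exponential moment stays bounded over a long time interval. He then introduces a process constrained to keep this moment bounded, and analyses its tagged particles along a sequence of stopping times. We replace these steps by a pointwise inequality for the unconstrained process.

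\subsection{Main results}

As in \cite{Tran}, the function $r$ is fixed and satisfies
\begin{equation}\label{eq:r}
r\text{ is non-decreasing},\qquad \lim_{k\to\infty}r(k)=\infty,\qquad \sup_{k\ge1}\frac{r(k)}k<\infty,
\end{equation}
while $n\to\infty$ with $m\le\rho n$ for a fixed $\rho>0$. A constant is \emph{dimension-free} if it is determined by $r$ and $\rho$. The constants implicit in $\cO(\cdot)$ and $\Theta(\cdot)$ are of this kind. The relevant time scale is
\[
R(k)=\sum_{l=1}^k\frac1{r(l)},
\]
which tends to infinity by the last condition in \eqref{eq:r}.

\begin{theorem}[Mixing time]\label{thm:main}
Fix $\epsilon\in(0,1)$. Uniformly in $x\in\Omega$,
\[
\tmix(x;\epsilon)\le(1+o(1))R(\nrm x)+\cO(\log n).
\]
If moreover $x=x^{(n)}$ satisfies $\nrm x\to\infty$, then
\[
\tmix(x;\epsilon)\ge(1-o(1))R(\nrm x).
\]
\end{theorem}

The largest value of $\nrm x$ is $m$, so the worst case follows at once.

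\begin{corollary}[Cutoff]
If $R(m)/\log n\to\infty$, then $\tmix(\epsilon)/R(m)\to1$ for every $\epsilon\in(0,1)$.
\end{corollary}

The proof also yields the second theorem of \cite{Tran}.

\begin{theorem}[Poincar\'e constant]\label{thm:gap}
$\lambda_*=\Theta(1)$.
\end{theorem}

\paragraph{Outline.}
We keep the plan of \cite{HS,Tran}: first the high sites dissolve, and then path coupling applies. We also borrow the tagged particles and the way they are made to meet from \cite{HS}, and the empirical exponential moment from \cite{Tran}. The simplification comes from two observations.

First, a jump can increase the weight $2^{x_i}$ of a tagged particle only if it leads to a higher site. By monotonicity, that site emits particles at least as fast as the tagged particle jumps. The increase is therefore compensated by the decay of the empirical moment $\frac1n\sum_k2^{x_k}$, in every configuration; see \eqref{eq:key}. We then add a bounded function to obtain a strict contraction. This last device is modelled on the proof of Harris' theorem by Hairer and Mattingly \cite{HM} and on the additive distances of Eberle, Guillin and Zimmer \cite{EGZ}, although no result of those papers is used.

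Second, one function $F\approx e^{R}$ captures the sharp time scale on both sides. The lower bound is the drift inequality for $1/F$, and dissolution is the drift inequality for $\min\{2^k,n^2F(k)\}$.

\section{Lower bound on the mixing time}

\subsection{Preliminaries}

We use two elementary facts about a Markov chain $Z$ on a finite set, with generator $\cG$.

\paragraph{Gr\"onwall's lemma.}
Since $\frac{d}{dt}\E_z[\varphi(Z(t))]=\E_z[\cG\varphi(Z(t))]$, we have for $a\ne0$ and real $a'$
\begin{equation}\label{eq:gronwall}
\cG\varphi\le-a\varphi+a'\quad\Longrightarrow\quad
\E_z[\varphi(Z(t))]\le e^{-at}\varphi(z)+\frac{a'}{a}\,(1-e^{-at}).
\end{equation}

\paragraph{Comparison.}
Since jump rates are non-negative,
\begin{equation}\label{eq:compare}
\varphi\le\psi\text{ everywhere and }\varphi(z)=\psi(z)\quad\Longrightarrow\quad\cG\varphi(z)\le\cG\psi(z).
\end{equation}

\paragraph{Drift at one site.}
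On any configuration with at most $\rho n$ particles,
\[
\zeta(x):=\frac1n\sum_{j=1}^nr(x_j)\le\kappa:=\rho\sup_{k\ge1}\frac{r(k)}k .
\]
Given a function $f$ on $\Z_+$, write $f_i(x)=f(x_i)$. With $k=x_i$, we have
\begin{equation}\label{eq:site}
\cL f_i(x)=\Bigl(\zeta(x)-\frac{r(k)}n\Bigr)\bigl(f(k+1)-f(k)\bigr)
+\Bigl(1-\frac1n\Bigr)r(k)\bigl(f(k-1)-f(k)\bigr).
\end{equation}
The arrival rate $\zeta(x)-r(k)/n$ lies in $[0,\kappa]$, and the second term is absent when $k=0$.

\paragraph{The function $F$.}
Put $F(0)=1$ and
\[
F(k)=\prod_{l=1}^k\Bigl(1+\frac1{r(l)}\Bigr).
\]
Then $F$ is increasing and $F\le e^R$. Since $\log(1+1/r(l))\sim1/r(l)$ and $R$ diverges, we also have $\log F(k)\sim R(k)$ as $k\to\infty$.

\subsection{Proof of the lower bound}

The function $g=1/F$ is decreasing, and $r(k)(g(k-1)-g(k))=g(k)$ for $k\ge1$. Hence $\cL g_i\le g_i$ by \eqref{eq:site}. Choose $i$ with $x_i=\nrm x$. By Markov's inequality and \eqref{eq:gronwall}, for every $k\ge1$,
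\[
\Prob_x[X_i(t)<k]\le F(k)\,\E_x[g(X_i(t))]\le\frac{e^tF(k)}{F(\nrm x)}.
\]
Under $\pi$, each coordinate has mean $m/n$ by symmetry, so $\pi(\{y:y_i\ge k\})\le\rho/k$. It follows that
\[
\dtv(P_x^t,\pi)\ge1-\frac\rho k-\frac{e^tF(k)}{F(\nrm x)}.
\]
Taking $k=\lceil2\rho/(1-\epsilon)\rceil$ and $t=\tmix(x;\epsilon)$ gives
\[
\tmix(x;\epsilon)\ge\log F(\nrm x)-\log\frac{2F(k)}{1-\epsilon}.
\]
The last term does not depend on $n$ or $x$, so the right-hand side is $(1-o(1))R(\nrm x)$ when $\nrm x\to\infty$. \qed

\section{Upper bound on the mixing time}

Define
\[
D=\{y\in\Omega:\ 2^{\nrm y}\le n^2\},\qquad
\ell=\lceil2\log_2n\rceil,\qquad
\beta=1-\frac1n-\frac{\kappa+1}{r(\ell)}.
\]
Since $\beta\to1$, we assume from now on that $n\ge4$ is large enough for $\beta\ge1/2$. The upper bound rests on two estimates.

\begin{proposition}[Dissolution]\label{prop:diss}
There is a dimension-free constant $b$ such that for all $x\in\Omega$ and $t\ge0$,
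\[
P_x^t(D^c)\le n\,e^{R(\nrm x)-\beta t}+\frac{2b}n.
\]
\end{proposition}

\begin{proposition}[Exponential convergence]\label{prop:conv}
There are dimension-free constants $C,\gamma>0$ such that for all $x,y\in\Omega$ and $t\ge0$,
\[
\dtv(P_x^t,P_y^t)\le Cm\,2^{\max\{\nrm x,\nrm y\}}\,e^{-\gamma t}.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let
\[
t_1=\frac{R(\nrm x)+2\log n}{\beta},\qquad t_2=\frac{4\log n}{\gamma}.
\]
Proposition \ref{prop:diss} gives $P_x^{t_1}(D^c)\le(1+2b)/n$, and also $\pi(D^c)\le2b/n$ on letting $t\to\infty$. For $y,z\in D$, Proposition \ref{prop:conv} gives $\dtv(P_y^{t_2},P_z^{t_2})\le C\rho/n$. By the Markov property, stationarity and convexity,
\[
\dtv(P_x^{t_1+t_2},\pi)\le\sum_{y,z\in\Omega}P_x^{t_1}(y)\,\pi(z)\,\dtv(P_y^{t_2},P_z^{t_2})\le\frac{1+4b+C\rho}n.
\]
As soon as the right-hand side is at most $\epsilon$, we get, for every $x\in\Omega$,
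\[
\tmix(x;\epsilon)\le t_1+t_2\le\frac{R(\nrm x)}\beta+\Bigl(4+\frac4\gamma\Bigr)\log n.\qedhere
\]
\end{proof}

\subsection{Dissolution}

Let $u(k)=2^k$. On any configuration with at most $\rho n$ particles, \eqref{eq:site} gives
\begin{equation}\label{eq:exp}
\cL u_i(x)=\Bigl(\zeta(x)-\frac{r(x_i)}2-\frac{r(x_i)}{2n}\Bigr)2^{x_i}\le\Bigl(\kappa-\frac{r(x_i)}2\Bigr)2^{x_i}.
\end{equation}
Since $r\to\infty$, there is a dimension-free constant $b\ge1$ such that
\begin{equation}\label{eq:b}
\Bigl(\kappa-\frac{r(k)}4\Bigr)2^k\le-2^k+b\qquad\text{for all }k\in\Z_+.
\end{equation}
In particular, $\cL u_i\le-u_i+b$.

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Set $f(k)=\min\{2^k,n^2F(k)\}$. We claim that for each site $i$,
\begin{equation}\label{eq:f}
\cL f_i\le-\beta f_i+b.
\end{equation}
Fix $x\in\Omega$ and write $k=x_i$. If $f(k)=2^k$, then \eqref{eq:compare} gives $\cL f_i(x)\le\cL u_i(x)\le-f(k)+b$, which suffices because $\beta\le1$. Otherwise $2^k>f(k)=n^2F(k)\ge n^2$, so $k\ge\ell$. In that case \eqref{eq:compare} and \eqref{eq:site} give
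\[
\frac{\cL f_i(x)}{f(k)}\le\frac{\cL F_i(x)}{F(k)}
\le\frac\kappa{r(k+1)}-\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac1{r(k)+1}\Bigr)\le-\beta.
\]
This proves \eqref{eq:f}. Since $f\le n^2e^R$ and $\beta\ge1/2$, we deduce from \eqref{eq:gronwall} that
\[
\E_x[f(X_i(t))]\le n^2e^{R(\nrm x)-\beta t}+2b.
\]
If $y\notin D$, then $f(y_i)\ge n^2$ for some $i$. Markov's inequality and a union bound over the $n$ sites complete the proof.
\end{proof}

\subsection{Path coupling via tagged particles}

We use the coupling of \cite{HS}. Let $\Delta(k)=r(k+1)-r(k)\ge0$. Consider the chain $(Y,I,J)$ whose states $(x,i,j)$ consist of a \emph{background} configuration $x$ of $m-1$ particles and the positions $i,j\in[n]$ of two \emph{tags}. The background moves as a Zero-Range process. In addition, for each $k\in[n]$, the pair $(i,j)$ jumps to
\[
\begin{cases}
(k,k)&\text{at rate }\frac1n\min\{\Delta(x_i),\Delta(x_j)\},\\[2pt]
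(k,j)&\text{at rate }\frac1n(\Delta(x_i)-\Delta(x_j))_+,\\[2pt]
(i,k)&\text{at rate }\frac1n(\Delta(x_j)-\Delta(x_i))_+.
\end{cases}
\]
From now on, $\cG$ is the generator of this chain. The first tag jumps to a uniform site at total rate $\Delta(x_i)$. Since $r(x_i)+\Delta(x_i)=r(x_i+1)$, the process $Y+\delta_I$ is a Zero-Range process on $\Omega$. The same holds for $Y+\delta_J$, so
\begin{equation}\label{eq:coupling}
\dtv(P^t_{x+\delta_i},P^t_{x+\delta_j})\le\Prob_{x,i,j}[I(t)\ne J(t)].
\end{equation}
Once the tags meet, they stay together.

We bound the right-hand side of \eqref{eq:coupling} with two functions. The first has negative drift wherever it is large.

\begin{lemma}[Drift towards low sites]\label{lem:V}
The function
\[
V(x,i,j)=2^{x_i}+2^{x_j}+\frac8n\sum_{k=1}^n2^{x_k}
\]
satisfies $\cG V\le-V+10b$.
\end{lemma}

\begin{proof}
For any sites $i$ and $k$,
\begin{equation}\label{eq:key}
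\Delta(x_i)\,(2^{x_k}-2^{x_i})\le r(x_k)\,2^{x_k}.
\end{equation}
Indeed, the left-hand side is non-positive if $x_k\le x_i$, and otherwise $\Delta(x_i)\le r(x_i+1)\le r(x_k)$. The jumps of the two tags therefore contribute at most $\frac2n\sum_kr(x_k)2^{x_k}$ to $\cG V$. Adding the contribution of the background, which is bounded by \eqref{eq:exp}, we get
\[
\cG V(x,i,j)\le\Bigl(\kappa-\frac{r(x_i)}2\Bigr)2^{x_i}+\Bigl(\kappa-\frac{r(x_j)}2\Bigr)2^{x_j}
+\frac8n\sum_{k=1}^n\Bigl(\kappa-\frac{r(x_k)}4\Bigr)2^{x_k}.
\]
Now apply \eqref{eq:b} to each term.
\end{proof}

The second function takes over where $V$ is small. It records how many steps are needed to empty the two tagged sites and then merge the tags. Define
\[
s(x,i,j)=\begin{cases}x_i+x_j&\text{if }i\ne j,\\-1&\text{if }i=j,\end{cases}
\]
and introduce the dimension-free constants
\[
K=\lceil20b\rceil,\qquad c=\frac{r(1)}2,\qquad q=2\kappa+r(K+1),\qquad\eta=\frac c{c+q+1}\in(0,1).
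\]

\begin{lemma}[Drift towards coalescence]\label{lem:H}
The function $H=1-\eta^{1+\min\{s,K\}}$ takes values in $[0,1]$ and vanishes on $\{i=j\}$. On $\{i\ne j\}$ it satisfies
\[
\cG H\le-\eta^{K+1}\,\one_{\{s\le K\}}.
\]
\end{lemma}

\begin{proof}
Only the last assertion needs proof. If $s>K$, then $H$ is at its maximum, so $\cG H\le0$. Suppose now that $0\le s\le K$.

The value of $s$ drops by exactly one at rate at least $c$. Indeed, if $s\ge1$, background particles move from $\{i,j\}$ to its complement at rate at least $(1-2/n)r(1)\ge c$. If $s=0$, the tags jump together at rate $\Delta(0)=r(1)$. Each of these transitions lowers $H$ by $\eta^s-\eta^{s+1}$.

The value of $s$ increases at rate at most $q$. Indeed, an increase requires either a background arrival at $i$ or $j$, which has rate at most $2\kappa$, or a move of the tags, which has rate at most $\max\{\Delta(x_i),\Delta(x_j)\}\le r(K+1)$. Each of these transitions raises $H$ by at most $1-H=\eta^{s+1}$.

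No other transition raises $H$. Hence, by the choice of $\eta$,
\[
\cG H\le-c\,(\eta^s-\eta^{s+1})+q\,\eta^{s+1}=-\eta^{s+1}\le-\eta^{K+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Let $B=10b\,\eta^{-K-1}$ and $\gamma=1/(2+2B)$, and consider
\[
W=V\,\one_{\{i\ne j\}}+BH.
\]
Note that $\one_{\{i\ne j\}}\le W\le(1+B)V$. At a state with $i\ne j$, we have $\cG(V\one_{\{i\ne j\}})\le\cG V$ by \eqref{eq:compare}. Lemmas \ref{lem:V} and \ref{lem:H} then give
\[
\cG W\le-V+10b\,\one_{\{s>K\}}\le-\frac V2\le-\gamma W,
\]
where the middle inequality holds because $V\ge s$ and $K\ge20b$. On the absorbing set $\{i=j\}$, both $W$ and $\cG W$ vanish. Thus $\cG W\le-\gamma W$ everywhere. Since $V(x,i,j)\le10\cdot2^{\nrm x}$, it follows from \eqref{eq:coupling} and \eqref{eq:gronwall} that
\begin{equation}\label{eq:adjacent}
\dtv(P^t_{x+\delta_i},P^t_{x+\delta_j})\le W(x,i,j)\,e^{-\gamma t}\le C\,2^{\nrm x}e^{-\gamma t},\qquad C=10(1+B).
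\end{equation}

Finally, let $x,y\in\Omega$. We turn $x$ into $y$ by repeatedly moving one particle from a site that has more particles than in $y$ to a site that has fewer. This takes at most $m$ moves, and no site ever holds more than $\max\{\nrm x,\nrm y\}$ particles. Summing \eqref{eq:adjacent} over these moves proves the proposition.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Poincar\'e constant}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take a non-constant $\varphi$ with $\cL\varphi=-\lambda_*\varphi$, and states $x,y$ with $\varphi(x)\ne\varphi(y)$. Then
\[
e^{-\lambda_*t}\,|\varphi(x)-\varphi(y)|=\bigl|\E_x[\varphi(X(t))]-\E_y[\varphi(X(t))]\bigr|\le2\nrm\varphi\,\dtv(P_x^t,P_y^t).
\]
Letting $t\to\infty$ with $n$ fixed, we obtain $\lambda_*\ge\gamma$ from Proposition \ref{prop:conv}.

For the upper bound, let $A=\{x\in\Omega:x_1=0\}$. The quantity $Q=\cE(\one_A,\one_A)$ is the stationary flow from $A$ to $A^c$, and also the flow from $A^c$ to $A$. The chain leaves $A$ at rate at most $\kappa$, and it leaves $A^c$ at rate at most $r(1)$. Therefore
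\[
\lambda_*\le\frac Q{\pi(A)\pi(A^c)}=\frac Q{\pi(A)}+\frac Q{\pi(A^c)}\le\kappa+r(1).\qedhere
\]
\end{proof}

\end{document}
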